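\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\cE}{{\mathscr E}}
\newcommand{\cJ}{{\mathscr J}}
\newcommand{\cK}{{\mathscr K}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cM}{{\mathscr M}}
\newcommand{\cN}{{\mathscr N}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cR}{{\mathscr R}}
\newcommand{\cW}{{\mathscr W}}
\newcommand{\cX}{{\mathscr X}}
\newcommand{\cY}{{\mathscr Y}}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ch}{ch}
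\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{subsection}

\begin{document}
\title{Dominant maps and rational points for hyperk\"ahler varieties of Kummer type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that rational points are potentially dense on all members of three locally complete families of polarized hyperk\"ahler varieties of Kummer type, of dimensions $4$, $6$ and $8$. The very general member of each family has Picard number $1$. The fourfolds are dominated by abelian fourfolds, while the sixfolds and the eightfolds are dominated by products of an abelian fourfold and $K3$ surfaces. The dominant maps are analogues of Voisin's map to the Lehn--Lehn--Sorger--van Straten eightfold. We construct them for moduli spaces of complexes on an abelian surface, and we show that they survive every polarized deformation of the target.
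\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and motivation}
A variety $X$ over a number field $k$ has \emph{potentially dense} rational points if $X(k')$ is Zariski dense for some finite extension $k'$ of $k$. Abelian varieties have this property \cite[Prop.~3.1]{HT}. It is conjectured that hyperk\"ahler (HK) varieties have it too; this is a case of Campana's conjecture \cite{Cam}, see \cite{Gon}.

Most of the known results require extra divisor classes. Bogomolov and Tschinkel \cite{BT} treated elliptic $K3$ surfaces and those with infinitely many automorphisms, and Hassett and Tschinkel \cite{HT} treated suitable symmetric powers of $K3$ surfaces. Recently Gong \cite{Gon} proved potential density for HK varieties of the known deformation types which have a rational Lagrangian fibration, and for certain others of Picard number at least $2$. However a very general polarized HK variety has Picard number $1$. As far as we know, in dimension greater than $2$ all results which apply to such varieties originate from cubic fourfolds. Amerik and Voisin \cite{AV} proved potential density for the variety of lines $F$ of a sufficiently general cubic, Amerik, Bogomolov and Rovinsky \cite{ABR} did so whenever $F$ has Picard number $1$, and Xu \cite{Xu} has now settled the case of every smooth cubic. All three proofs iterate Voisin's rational self-map of $F$. The same conclusion follows for the Lehn--Lehn--Sorger--van Straten eightfold $Z$, because of Voisin's dominant map $F\times F\dra Z$, see \cite[Prop.~4.8]{Voi16}.

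For HK varieties of Kummer type the situation is the following. A generalized Kummer $K_n(A)$ is dominated by $A^n$, and so it has potentially dense rational points. On the other hand generalized Kummers depend on $3$ moduli, while polarized varieties of Kummer type depend on $4$, and the abelian surface disappears under a general deformation. To our knowledge potential density was not known for any variety of Kummer type of Picard number $1$, nor for any HK sixfold of Picard number $1$. In this paper we show that for certain polarizations there is a different dominant map, which deforms in all $4$ directions.

\subsection{Main results}
Varieties are defined over $\CC$ unless we state otherwise. We let $q$ be the Beauville--Bogomolov--Fujiki form of a HK manifold $X$. The \emph{divisibility} $\divi(h)$ of a non zero $h\in H^2(X;\ZZ)$ is the positive generator of $q(h,H^2(X;\ZZ))$. A \emph{polarization} is a primitive ample class. We say that $X$ has \emph{type $\Kum_n$} if it is a deformation of the $2n$ dimensional generalized Kummer $K_n(A)$. Thus type $\Kum_1$ means a $K3$ surface, and type $\Kum_0$ means a point.

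\begin{thm}\label{thm:dom}
Let $(X,h)$ be a polarized HK variety of type $\Kum_n$, and suppose that
\begin{equation}\label{triples}
(n,\,q(h),\,\divi(h))\in\{(2,2,2),\ (3,56,8),\ (4,6,2)\}.
\end{equation}
Then there exist an abelian fourfold $J$, projective $K3$ surfaces $S_1,\dots,S_{n-2}$ of Picard number at least $16$, and a dominant rational map
\begin{equation*}
J\times S_1\times\dots\times S_{n-2}\dra X.
\end{equation*}
In particular, if $n=2$ then $X$ is dominated by an abelian fourfold.
\end{thm}

\begin{thm}\label{thm:dense}
Let $X$ be a variety over a number field $k\subset\CC$. Suppose that $X_{\CC}$ is a HK variety of type $\Kum_n$ with a polarization $h$ satisfying \eqref{triples}. Then rational points of $X$ are potentially dense.
\end{thm}

There is no genericity hypothesis in these statements. Each triple in \eqref{triples} defines an irreducible $4$ dimensional moduli space, which contains varieties of geometric Picard number $1$ defined over number fields, by \cite[Thm.~1.1]{MP}. Projective models of the general fourfold in the first family have been described by Giovenzana, Rojas and Song \cite{GRS}. The $K3$ factor cannot be dispensed with when $n=3$, see Proposition~\ref{prp:odd}.

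Theorem~\ref{thm:dom} is obtained from the first three cases of a result which holds in all dimensions.

\begin{thm}\label{thm:general}
Let $\alpha,\beta$ be positive integers, and let $n:=\alpha+\beta$ and $g:=\gcd\{2\alpha+1,2\beta+1\}$. There is a connected component $\cM_{\alpha,\beta}$ of the moduli space of polarized HK varieties $(X,h)$ of type $\Kum_n$ with
\begin{equation}\label{invariants}
q(h)=\frac{2(n+1)(4\alpha\beta-1)}{g^2},\qquad \divi(h)=\frac{2(n+1)}{g},
\end{equation}
such that every $X$ parametrized by $\cM_{\alpha,\beta}$ is dominated by a product $J\times K\times K'$, where $J$ is an abelian fourfold and $K,K'$ are projective of types $\Kum_{\alpha-1}$ and $\Kum_{\beta-1}$.
\end{thm}

Hence for every $n\ge 2$ there are $\lfloor n/2\rfloor$ locally complete families of type $\Kum_n$ whose members are swept out by rational images of abelian fourfolds. We do not prove potential density for the families with $\max\{\alpha,\beta\}\ge 3$, because it is not known for the corresponding factor $K$ or $K'$.

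\subsection{Outline of the paper}
In Section~\ref{sec:def} we give a criterion for a dominant map $Y\dra X$ to deform with the polarized HK variety $X$. The graph of such a map is Lagrangian, and Voisin \cite{Voi92} proved that a compact Lagrangian submanifold deforms as long as the class of the symplectic form restricts to zero on it. We have no control over the singularities of our graph. Instead we discard a subset of $Y$ of codimension $3$, prove a formal version of Voisin's theorem for the remaining non compact part of the graph, and algebraize by counting sections.

In Section~\ref{sec:ext} we construct the maps to which the criterion applies. If $a,b$ are Mukai vectors on an abelian surface with $\la a,b\ra=1$, a general pair of stable objects of classes $a,b$ has a unique non split extension. This gives a map from the product of two moduli spaces to a third one. The idea comes from Chen's description \cite{Che} of Voisin's map $F\times F\dra Z$ in terms of extensions; similar extension maps have been used for Fano threefolds by Li, Lin, Pertusi and Zhao \cite{LLPZ}. Presumably our deformed maps also have a modular meaning, in terms of the noncommutative abelian surfaces announced by Bayer, Perry, Pertusi and Zhao (see \cite{Per}). We do not use that theory.

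Section~\ref{sec:low} contains the proofs of Theorems~\ref{thm:dom} and~\ref{thm:dense}, and an example.

\section{Deformations of dominant maps}\label{sec:def}
\subsection{Main result}
\begin{dfn}
A \emph{symplectic product} is a variety $Y=J\times K_1\times\dots\times K_r$, where $J$ is an even dimensional abelian variety and the $K_i$ are projective HK manifolds ($K3$ surfaces are allowed). Another symplectic product $J'\times K'_1\times\dots\times K'_r$ has \emph{the same type} as $Y$ if $\dim J'=\dim J$ and $K'_i$ is deformation equivalent to $K_i$ for all $i$.
\end{dfn}

We will use the following observation. Let $f\colon Y\dra X$ be a dominant map from a symplectic product to a HK variety of the same dimension, and let $\sigma_X$ be a symplectic form on $X$. The top power of $f^{*}\sigma_X$ is a non zero section of the trivial bundle $\omega_Y$. Hence $f^{*}\sigma_X$ is symplectic, and it is a sum of symplectic forms on the factors of $Y$.

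\begin{thm}\label{thm:criterion}
Let $(X,h)$ be a polarized HK variety and $Y$ a symplectic product, both of dimension $2n$. Let $\Gamma$ be a smooth projective variety with a birational morphism $p\colon\Gamma\to Y$ and a surjective morphism $\rho\colon\Gamma\to X$. Suppose that the following hold.
\begin{enumerate}
\item[(a)] $\rho^{*}(h^{\bot})\subset p^{*}H^2(Y;\QQ)$, where $h^{\bot}\subset H^2(X;\QQ)$.
\item[(b)] The class $L:=p_{*}\rho^{*}h$ is ample.
\item[(c)] There is a Zariski open $Y^0\subset Y$, with complement of codimension at least $3$, such that $\Gamma^0:=p^{-1}(Y^0)$ is the blow up of $Y^0$ along a smooth closed subset $\Sigma$ of pure codimension $2$, and $(p,\rho)\colon\Gamma^0\to Y\times X$ is an immersion.
\end{enumerate}
If $(X',h')$ lies in the same connected component of the moduli space as $(X,h)$, then $X'$ is dominated by a symplectic product of the same type as $Y$.
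\end{thm}

The proof is in Subsection~\ref{subsec:proofcrit}, after three lemmas. We let $R:=\CC[[t]]$ and $R_k:=R/(t^{k+1})$. If $\cW$ is a family over $\Spec R$, or over a disc $\Delta$ with coordinate $t$, we let $\cW_k$ be its restriction to $\Spec R_k$.

\subsection{Lagrangian immersions}
The next result is a variant of the main theorem of \cite{Voi92}. Note that $P$ need not be compact.

\begin{lmm}\label{lmm:lagr}
Let $\cW\to\Delta$ be a smooth proper family of complex manifolds with a relative holomorphic symplectic form $\Omega$. Let $P$ be a complex manifold, and let $\iota\colon P\to\cW_0$ be a Lagrangian immersion. Suppose that
\begin{enumerate}
\item $\iota^{*}[\Omega_t]=0$ in $H^2(P;\CC)$ for all $t\in\Delta$, where the cohomology groups of the fibers are identified by parallel transport;
\item the map $H^1(P;\CC)\to H^1(P,\cO_P)$ is surjective.
\end{enumerate}
Then there is a compatible system of deformations $P_k$ of $P$ over $R_k$, and of $R_k$-morphisms $\iota_k\colon P_k\to\cW_k$ extending $\iota$, such that $\iota_k^{*}\Omega=0$.
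\end{lmm}
\begin{proof}
Suppose that $\iota_k$ has been constructed. It corresponds to an ideal of $\iota^{-1}\cO_{\cW_k}$. By a \emph{lift} over an open subset of $P$ we mean an ideal of $\iota^{-1}\cO_{\cW_{k+1}}$ which reduces to it, and whose quotient is flat over $R_{k+1}$. Lifts exist locally, and they form a torsor under the normal bundle of $\iota$. We identify the normal bundle with $\Omega^1_P$ by contraction with $\Omega_0$. The restriction of $\Omega$ to a lift is $t^{k+1}\gamma$, where $\gamma$ is a closed $2$-form, and moving the lift by a $1$-form $\nu$ adds $d\nu$ to $\gamma$. Hence Lagrangian lifts exist locally, and they form a torsor under the sheaf $Z^1_P$ of closed holomorphic $1$-forms. We must show that the class $o\in H^1(P,Z^1_P)$ of this torsor vanishes. By Item~(2) the coboundary map $H^1(P,Z^1_P)\to H^2(P;\CC)$ of the sequence
\begin{equation*}
0\lra\CC\lra\cO_P\lra Z^1_P\lra 0
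\end{equation*}
is injective. Thus it suffices to show that the coboundary of $o$ is zero.

Choose a sufficiently fine good cover $\{U_i\}$ of $P$ and Lagrangian lifts $I_i$ over $U_i$. Let $\nu_{ij}$ be the closed $1$-form which moves $I_i$ to $I_j$. Take relative coordinates $(x,y)$ such that $I_i=(y)$. The homotopy formula for the rescaling of $y$ gives a relative $1$-form $\lambda_i$, \emph{with coefficients in $I_i$}, such that $d\lambda_i=\Omega$. Write $\lambda_j-\lambda_i=dg_{ij}$, where $g_{ij}$ is a section of $\iota^{-1}\cO_{\cW_{k+1}}$. The constants $c_{ijl}:=g_{ij}+g_{jl}-g_{il}\in R_{k+1}$ represent, up to sign, the Taylor polynomial of $t\mapsto\iota^{*}[\Omega_t]$. By Item~(1) their class in $H^2(P;R_{k+1})$ is zero.

The restriction of $dg_{ij}$ to $P_k$ is zero, and hence after subtracting a constant we may assume that $g_{ij}$ vanishes on $P_k$. Its restriction to a lift is then $t^{k+1}f_{ij}$ for a holomorphic function $f_{ij}$ on $U_i\cap U_j$. This function is independent of the lift, because modulo $t$ the covector $dg_{ij}$ vanishes at every point of $P$. Therefore
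\begin{equation*}
c_{ijl}=t^{k+1}(f_{ij}+f_{jl}-f_{il}).
\end{equation*}
Now restrict the equality $\lambda_j-\lambda_i=dg_{ij}$ to the lift $I_j$. The form $\lambda_j$ restricts to zero, and $\lambda_i$ restricts to $t^{k+1}\nu_{ij}$ by Cartan's formula. Thus $\nu_{ij}=-df_{ij}$. It follows that, up to sign, $t^{k+1}$ times the coboundary of $o$ is the class of $(c_{ijl})$, which is zero.
\end{proof}

\subsection{Algebraization and specialization}
The first lemma is proved by the classical counting argument of Siegel.

\begin{lmm}\label{lmm:alg}
Let $\cY,\cX$ be smooth projective $R$-schemes with connected closed fibers $Y,X$. Let $f\colon Y\dra X$ be a dominant map, regular on an open subset $U$ whose complement has codimension at least $2$. Suppose that $f_{|U}$ extends to a compatible system of holomorphic $R_k$-morphisms $F_k\colon\cY_{k|U}\to\cX_k$. Then there is a dominant rational map from the generic fiber of $\cY$ to the generic fiber of $\cX$.
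\end{lmm}
\begin{proof}
Embed $\cX$ in $\PP^N_R$, with coordinates $z_0,\dots,z_N$ such that $z_0$ is not identically zero on $X$. Let $\cL$ be an ample line bundle on $\cY$, and let $L'$ be the line bundle on $Y$ which extends $f^{*}\cO_X(1)_{|U}$. For an integer $i$ let
\begin{equation*}
\cN_k:=\cL^{\otimes i}\otimes F_k^{*}\cO(1),\qquad Q_i:=\varprojlim_k H^0(U,\cN_k).
\end{equation*}
The exact sequences $0\to\cN_{k-1}\overset{t}{\to}\cN_k\to\cN_0\to0$ show that the $R$-module $Q_i$ is torsion free and $t$-adically separated, and that $Q_i/tQ_i$ injects into $H^0(U,\cN_0)$. By Hartogs' theorem the latter is $H^0(Y,\cL^{\otimes i}_{|Y}\otimes L')$. Hence $Q_i$ is free of finite rank, and for $i\to\infty$ we have
\begin{equation*}
\rk Q_i\le c\,i^{\dim Y}+O(i^{\dim Y-1}),\qquad \rk H^0(\cY,\cL^{\otimes i})=c\,i^{\dim Y}+O(i^{\dim Y-1}),
\end{equation*}
with the same constant $c>0$. Thus for large $i$ and each $j$ there is a non zero pair $(u_j,w_j)\in H^0(\cY,\cL^{\otimes i})^{\oplus2}$ such that
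\begin{equation*}
u_j\cdot F_k^{*}z_j=w_j\cdot F_k^{*}z_0\qquad\forall k.
\end{equation*}
We may assume that the pair is not divisible by $t$. Since $f^{*}z_0\ne0$, this forces $u_{j|Y}\ne0$. So $w_j/u_j$ belongs to the local ring $\cO$ of $\cY$ at the generic point of $Y$.

Let $\cX^0\subset\cX$ be the affine chart $z_0\ne0$. The functions $w_j/u_j$ satisfy the equations of $\cX^0$ modulo every power of $t$, and hence they define a homomorphism of $R$-algebras $\cO(\cX^0)\to\cO$. Its reduction modulo $t$ is $f^{*}$, which is injective. Since $\cO(\cX^0)$ is $t$-adically separated and $\cO$ is torsion free, the homomorphism itself is injective. It defines the required map.
\end{proof}

We recall the filling theorem of Koll\'ar, Laza, Sacc\`a and Voisin \cite{KLSV}. Suppose that a projective morphism to a disc is smooth with HK fibers over the punctured disc, and that the monodromy on $H^2$ is finite. Then, after a finite base change, it is bimeromorphic over the disc to a smooth proper family of projective HK manifolds.

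\begin{lmm}\label{lmm:spec}
Let $C$ be a smooth connected curve, let $c\in C$, and let $\cX\to C$ be a smooth projective family of HK varieties. Let $\cY=\cJ\times_C\cK_1\times_C\dots\times_C\cK_r$ be a family of symplectic products over $C\setminus\{c\}$, with smooth projective factors and with $\dim\cY=\dim\cX$. Suppose that there is a dominant map $f\colon\cY\dra\cX$ over $C$. Then $X_c$ is dominated by a symplectic product of the same type as the fibers of $\cY$.
\end{lmm}
\begin{proof}
We are free to make finite base changes, so we assume that $\cJ$ is an abelian scheme. For $s$ in a small punctured disc around $c$, the maps $f_s^{*}\colon H^2(X_s)\to H^2(Y_s)$ form a morphism of local systems whose source is trivial. Hence the local monodromy fixes the class of a symplectic form on each factor of $Y_s$. It also fixes an ample class on each factor. Thus it acts on $H^2(K_{i,s};\ZZ)$ as an isometry which fixes pointwise a maximal positive definite subspace, and so it has finite order there. On $H_1(J_s;\CC)$ it preserves the kernel of the symplectic form, i.e.~the complex structure. Hence it acts as an automorphism of a polarized abelian variety, again of finite order.

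After a base change $\cJ$ extends to an abelian scheme, by the N\'eron--Ogg--Shafarevich criterion \cite{ST}, and each $\cK_i$ has a smooth filling, by the theorem recalled above. Birational HK manifolds are deformation equivalent \cite{Huy}. Therefore $\cY$ is bimeromorphic, over a disc centered at $c$, to a smooth proper family $\cY'$ whose central fiber $Y'_c$ is a symplectic product of the required type.

Resolve the meromorphic map $\cY'\dra\cX$ by blow ups with smooth centers. The resulting morphism is proper and surjective, and so some component of its central fiber maps onto $X_c$. That component has a non zero holomorphic form of top degree, because $X_c$ does. The exceptional components are bimeromorphic to projective bundles, and they have no such form. Hence the component is the strict transform of $Y'_c$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}\label{subsec:proofcrit}
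Polarized deformations of HK varieties are unobstructed, and the given component of the moduli space is the quotient of a smooth irreducible locally closed subset $B$ of a Hilbert scheme, see \cite[\S1]{GHS10}. Let $\cX_B\to B$ be the tautological family. Choose a holomorphic arc $\Delta\to B$ with Zariski dense image, which sends $0$ to a point representing $(X,h)$. (In \'etale coordinates it is given by algebraically independent convergent series.) Let $\cX\to\Delta$ be the induced family. We shrink $\Delta$ whenever needed.

\smallskip
\emph{Step 1: the deformation of $Y$.} Choose a relative symplectic form on $\cX$, and let $x(t)\in h^{\bot}\otimes\CC$ be its class on $X_t$. By Item~(a) there is a unique $y(t)\in H^2(Y;\CC)$, holomorphic in $t$, such that
\begin{equation}\label{xy}
p^{*}y(t)=\rho^{*}x(t).
\end{equation}
By Hodge type we have $x(t)^{n+1}=0$ and $h\cdot x(t)^n=0$. The projection formula gives
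\begin{equation}\label{relations}
y(t)^{n+1}=0,\qquad L\cdot y(t)^n=0.
\end{equation}
Write $y(t)=y_0(t)+\dots+y_r(t)$ with $y_0(t)\in H^2(J;\CC)$ and $y_i(t)\in H^2(K_i;\CC)$. Let $2n_0,\dots,2n_r$ be the dimensions of the factors. Each $y_i(0)$ is the class of a symplectic form, and hence $y_i(t)^{n_i}\ne0$ for all $t$. A non zero multiple of $y_i(t)^{n_i+1}\prod_{j\ne i}y_j(t)^{n_j}$ is a K\"unneth component of $y(t)^{n+1}$. It follows that
\begin{equation*}
y_i(t)^{n_i+1}=0\qquad\forall i\in\{0,\dots,r\}.
\end{equation*}
For $i\ge1$ Fujiki's relation gives $q(y_i(t))=0$. By the local Torelli theorem \cite{Bea} there is a deformation $\cK_i\to\Delta$ of $K_i$ with a relative symplectic form of class $y_i(t)$. For $i=0$ we get that $y_0(t)$ is an alternating form of constant rank $2n_0$ on the $4n_0$ dimensional space $H_1(J;\CC)$. Its kernel varies holomorphically, and for $t=0$ it defines the complex structure of $J$. The complex tori
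\begin{equation*}
J_t:=H_1(J;\CC)\big/\big(\ker y_0(t)+H_1(J;\ZZ)\big)
\end{equation*}
form a deformation $\cJ\to\Delta$ of $J$, on which $y_0(t)$ is a relative symplectic form.

Let $\cY\to\Delta$ be the fiber product of these families. Multiplication by $y(t)^n$ is an isomorphism $H^{0,2}(Y_t)\to H^{2n,2}(Y_t)$. Hence the second equality in \eqref{relations} shows that $L$ has type $(1,1)$ on every $Y_t$. By Item~(b), the families $\cJ$ and $\cK_i$ are projective over $\Delta$.

\smallskip
\emph{Step 2: the deformation of the map.} We apply Lemma~\ref{lmm:lagr} to $\cW:=\cY\times_{\Delta}\cX$, with the difference of the two symplectic forms, and to the immersion $(p,\rho)\colon\Gamma^0\to Y\times X$. By \eqref{xy} the immersion is Lagrangian and Item~(1) of the lemma holds. Moreover we have isomorphisms of analytic cohomology groups
\begin{equation*}
H^1(Y,\cO_Y)\cong H^1(Y^0,\cO_{Y^0})\cong H^1(\Gamma^0,\cO_{\Gamma^0}).
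\end{equation*}
The first one holds by Scheja's theorem \cite{Sch}, because $Y\setminus Y^0$ has codimension at least $3$. The second one holds because $\Gamma^0\to Y^0$ is a blow up with smooth center. Since $H^1(Y;\CC)\to H^1(Y,\cO_Y)$ is surjective, Item~(2) of the lemma holds as well.

We get compatible maps $P_k\to\cY_k\times_{R_k}\cX_k$. Over $U:=Y^0\setminus\Sigma$ the projection $P_k\to\cY_k$ is a deformation of an isomorphism, and hence it is an isomorphism. Thus the map $\rho\circ p^{-1}\colon U\to X$ extends to compatible maps $\cY_{k|U}\to\cX_k$. The projective families $\cY$ and $\cX$ define projective $R$-schemes, by completing their classifying maps to Hilbert schemes. By Lemma~\ref{lmm:alg} there is a dominant map between the generic fibers of these $R$-schemes.

\smallskip
\emph{Step 3: conclusion.} Choose a finitely generated $\CC$-subalgebra $R'\subset R$ such that $\Spec R\to B$ factors through $\Spec R'$, the factors of $\cY$ descend to smooth projective families over $R'$, and the dominant map is defined over the fraction field of $R'$. The fibers of the descended family are symplectic products of the same type as $Y$. Over a dense open $V\subset\Spec R'$ they dominate the corresponding fibers of $\cX_B$. The map $V\to B$ is dominant, by our choice of the arc. Hence, given a point of $B$ which represents $(X',h')$, there are a smooth pointed curve $(C,c)$ and a morphism $C\to B$ which sends $c$ to that point and lifts to $V$ over $C\setminus\{c\}$. The theorem follows from Lemma~\ref{lmm:spec}.
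\qed

\section{Extensions of stable objects on an abelian surface}\label{sec:ext}
\subsection{Preliminaries on moduli spaces}\label{subsec:prelim}
Let $A$ be an abelian surface. The Mukai lattice $\wt H(A)=H^{\mathrm{ev}}(A;\ZZ)$ is unimodular, with pairing
\begin{equation*}
\la(r,\xi,s),(r',\xi',s')\ra=\xi\cdot\xi'-rs'-r's.
\end{equation*}
We let $\wt{\NS}(A)\subset\wt H(A)$ be the algebraic part. The \emph{class} of $E\in D^b(A)$ is $\ch(E)$, and $\chi(E,F)=-\la\ch(E),\ch(F)\ra$. We fix a generator $\omega$ of $H^{2,0}(A)$; it is orthogonal to $\wt{\NS}(A)$.

Let $\cE$ be a perfect complex on $T\times A$, where $T$ is a smooth variety. For $x\in\wt H(A)\otimes\CC$ we let
\begin{equation*}
\theta_{\cE}(x):=-\big[\mathrm{pr}_{T,*}\big(\ch(\cE)\cdot\mathrm{pr}_A^{*}x^{\vee}\big)\big]_2\in H^2(T;\CC),
\end{equation*}
where $(r,\xi,s)^{\vee}=(r,-\xi,s)$. This is additive on exact triangles. If the members of the family $\cE$ have class $u$, if $\cL$ is a line bundle on $T$, and if $F\in D^b(A)$, then
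\begin{equation}\label{thetarules}
\theta_{\cE\otimes\cL}(x)=\theta_{\cE}(x)+\la u,x\ra c_1(\cL),\qquad
\theta_{\cE}(\ch F)=-c_1\big(R\mathrm{pr}_{T,*}R\mathscr{H}om(F,\cE)\big).
\end{equation}

For $\xi,H\in\NS(A)_{\RR}$ with $H$ ample there is a Bridgeland stability condition $\tau$ on $D^b(A)$ with central charge $Z=\la\exp(\xi+iH),\cdot\ra$, and the class of a $\tau$-stable object has non negative square \cite[\S15]{Bri}. Let $u\in\wt{\NS}(A)$ be primitive, with $u^2=2k>0$. We say that $\tau$ is \emph{$u$-generic} if there is no $u'\in\wt{\NS}(A)$ with $u'^2\ge0$ and $Z(u')=\lambda Z(u)$, $0<\lambda<1$. In that case the following hold for the moduli space $M_u$ of $\tau$-stable objects of class $u$ and fixed phase.
\begin{enumerate}
\item[(M1)] $M_u$ is a smooth projective variety of dimension $2k+2$, deformation equivalent to $A^{[k]}\times\wh A$, see \cite{Yos01}, \cite{MYY} and \cite[\S1.4]{Yos16}. Hence it has a finite \'etale cover $G_u\times K_u$, where $G_u$ is an abelian fourfold and $K_u$ has type $\Kum_{k-1}$. There is a universal family if $\la u,u'\ra=1$ for some $u'\in\wt{\NS}(A)$, see \cite[\S4]{BM}.
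\item[(M2)] There is a homomorphism $\theta_u\colon u^{\bot}\to H^2(M_u;\QQ)$ whose pull-back by the classifying map of a family $\cE$ is the restriction of $\theta_{\cE}$. The class $\theta_u(\omega)$ is represented by a symplectic form $\sigma_u$, a multiple of Mukai's form, see \cite[\S\S10.3, 10.4]{HL}.
\item[(M3)] If $k\ge3$, the fibers $X$ of the Albanese map $M_u\to A\times\wh A$ are HK varieties of type $\Kum_{k-1}$, and $\theta_u$ restricts to a Hodge isometry $u^{\bot}\to H^2(X;\ZZ)$, see \cite[\S1.4]{Yos16}.
\item[(M4)] Let $w\ne0$ be orthogonal to $u$, and in the real plane spanned by the real and imaginary parts of $\exp(\xi+iH)$. Then one of the classes $\pm\theta_u(w)$ has positive degree on every curve in $M_u$. This is the positivity lemma of Bayer and Macr\`i \cite[Thm.~1.1]{BM}.
\end{enumerate}
We will also use the following consequence of the base point free theorem. On a smooth projective variety with trivial canonical bundle, a big class which has positive degree on every curve is ample.

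\subsection{The stability condition}\label{subsec:stab}
Let $\alpha,\beta,n,g$ be as in Theorem~\ref{thm:general}, and let $d:=4\alpha\beta-1$. Choose an integer $r$ so large that $m:=\beta+r(\alpha r-1)$ satisfies
\begin{equation}\label{large}
\frac{2m}{d}>\big(\sqrt{2\alpha}+\sqrt{2\beta}\big)^2.
\end{equation}
Let $A$ be an abelian surface such that $\NS(A)=\ZZ H$, with $H$ ample and $H^2=2m$. Let $a:=(1,0,-\alpha)$ and $b:=(r,H,\alpha r-1)$. Then
\begin{equation}\label{gram}
a^2=2\alpha,\qquad b^2=2\beta,\qquad\la a,b\ra=1.
\end{equation}
The classes $a,b,(0,0,1)$ form a basis of $\wt{\NS}(A)$. Hence $N:=\ZZ a\oplus\ZZ b$ is a primitive sublattice of $\wt H(A)$. It is positive definite, of discriminant $d$. For $u\in\wt{\NS}(A)$ we let $\ov u$ be the orthogonal projection of $u$ to $N_{\RR}$, and we let $|\ov u|$ be its length.

\begin{lmm}\label{lmm:short}
Let $u\in\wt{\NS}(A)$. If $u^2\ge0$ and $|\ov u|\le|a|+|b|$, then $u\in N$.
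\end{lmm}
\begin{proof}
Let $k$ be the coefficient of $(0,0,1)$ in $u$ with respect to the above basis. Since $\wt{\NS}(A)$ has discriminant $-2m$, we have $u^2=|\ov u|^2-2mk^2/d$. Hence $k=0$ by \eqref{large}.
\end{proof}

A non zero isotropic vector of $N_{\CC}$ has non zero component in $H^0(A)$, because $(0,0,1)^{\bot}\cap\wt{\NS}(A)_{\RR}$ contains no positive definite plane. After rescaling, and possibly conjugating, it equals $\exp(\xi+i\lambda H)$ with $\lambda>0$. We let $\tau$ be the corresponding stability condition. Thus $Z(u)=Z(\ov u)$, and $Z\colon N_{\RR}\to\CC$ is an isomorphism. Let
\begin{equation*}
v:=a+b,\qquad c:=b-a.
\end{equation*}
We have $v^2=2n+2$ and $c^2=2n-2$. By Lemma~\ref{lmm:short}, $\tau$ is $u$-generic for each $u\in\{a,b,v,c\}$.

From now on we use only \eqref{gram}, Lemma~\ref{lmm:short} and the primitivity of $N$. These are symmetric in $(a,\alpha)$ and $(b,\beta)$. Exchanging the two if necessary, we may choose the phases $\phi_a,\phi_b$ of the objects parametrized by $M_a,M_b$ so that
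\begin{equation}\label{phases}
\phi_a<\phi_b<\phi_a+1.
\end{equation}
We denote such objects by $E_a,E_b$, and we fix universal families $\cE_a,\cE_b$.

\begin{lmm}\label{lmm:stable}
\begin{enumerate}
\item If $e\in\Ext^1(E_b,E_a)$ is non zero, the corresponding extension is $\tau$-stable of class $v$.
\item If $s\in\Hom(E_a,E_b)$ is non zero, the cone of $s$ is $\tau$-stable of class $c$.
\end{enumerate}
\end{lmm}
\begin{proof}
In both cases we have a non split triangle $E_1\to E\to E_2\to E_1[1]$, where $(E_1,E_2)$ is $(E_a,E_b)$ or $(E_b,E_a[1])$. The objects $E_i$ are stable, with phases $\phi_1<\phi_2<\phi_1+1$, and their classes $u_1,u_2$ form a basis of $N$. The stable factors of $E$ have phases in $[\phi_1,\phi_2]$, and their classes add up to $u_1+u_2$. Hence the class $u$ of a stable factor satisfies $\ov u=\lambda_1u_1+\lambda_2u_2$ with $\lambda_i\in[0,1]$. By Lemma~\ref{lmm:short}, $u$ is one of $u_1$, $u_2$, $u_1+u_2$.

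If $E$ is not stable it therefore has exactly two stable factors, of classes $u_1$ and $u_2$. Its Harder--Narasimhan filtration gives a non zero map $F\to E$, with $F$ stable of phase $\phi_2$. Since $\Hom(F,E_1)=0$, the composition $F\to E_2$ is non zero, and hence it is an isomorphism. This splits the triangle, a contradiction.
\end{proof}

We take $M_v$ and $M_c$ with the phases of the objects in Lemma~\ref{lmm:stable}.

\subsection{The extension map in codimension two}
Let $M:=M_a\times M_b$. Note that
\begin{equation}\label{dims}
\dim M=\dim M_v=2n+4,\qquad\dim M_c=2n.
\end{equation}
By \eqref{phases} and Serre duality, $\Ext^i(E_a,E_b)=0$ for $i\notin\{0,1\}$. Hence the complex $\cR:=R\mathrm{pr}_{M,*}R\mathscr{H}om(\cE_a,\cE_b)$ is represented by a map of vector bundles $\kappa\colon V_0\to V_1$, and $\rk V_1-\rk V_0=\la a,b\ra=1$. At the point $(E_a,E_b)$ we have
\begin{equation*}
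\ker\kappa=\Hom(E_a,E_b),\qquad(\coker\kappa)^{\vee}=\Ext^1(E_b,E_a).
\end{equation*}
Let $D_j\subset M$ be the closed subset where $\dim\ker\kappa\ge j$. Projective bundles parametrize lines.

\begin{prp}\label{prp:codim}
For $j\ge1$ the codimension of $D_j$ in $M$ is at least $j+1$.
\end{prp}
\begin{proof}
Let $D$ be a component of $D_j$, and let $l\ge j$ be the generic dimension of $\ker\kappa$ on $D$. Over a smooth dense open subset of $D$, the spaces $\PP(\ker\kappa)$ form a $\PP^{l-1}$-bundle. Let $Q$ be a desingularization of its closure in $\PP(V_0)$, which leaves the bundle unchanged. On $Q\times A$ there is a tautological map $\cE_a\otimes\cO(-1)\to\cE_b$, non zero over every point of $Q$. By Lemma~\ref{lmm:stable} its cone $\cC$ defines a morphism $Q\to M_c$, and by \eqref{thetarules}
\begin{equation}\label{cone}
\theta_{\cC}(x)=\theta_{\cE_b}(x)-\theta_{\cE_a}(x)+\la a,x\ra c_1(\cO(1)).
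\end{equation}
Taking $x\in c^{\bot}$ with $\la a,x\ra\ne0$, we see that $Q\to M_c$ is finite on the fibers $\PP^{l-1}$. Thus $Q\to M\times M_c$ is generically finite onto its image. Taking $x=\omega$, we see that the symplectic form $\sigma_a-\sigma_b+\sigma_c$ on $M\times M_c$ pulls back to an exact holomorphic form on the projective manifold $Q$, i.e.~to zero. So the image of $Q$ is isotropic, and \eqref{dims} gives
\begin{equation*}
\dim D+l-1=\dim Q\le 2n+2=\dim M-2.\qedhere
\end{equation*}
\end{proof}

\begin{lmm}\label{lmm:petri}
Suppose that $\Hom(E_a,E_b)$ is one dimensional, with generator $s$. If $e\in\Ext^1(E_b,E_a)$ satisfies $s[1]\circ e=0$ and $e\circ s=0$, then $e=0$.
\end{lmm}
\begin{proof}
Complete $s$ to a triangle $E_a\overset{s}{\to}E_b\overset{k}{\to}C\overset{e_0}{\to}E_a[1]$. Since $s[1]\circ e=0$, we have $e=e_0\circ\psi$ for some $\psi\colon E_b\to C$. Since $e_0\circ\psi\circ s=0$, we have $\psi\circ s=k\circ s'$ for some $s'\colon E_a\to E_b$. But $s'$ is a multiple of $s$, and so $\psi\circ s=0$. Hence $\psi$ is the composition of $k$ and an endomorphism of $C$. The latter is a scalar, because $C$ is stable by Lemma~\ref{lmm:stable}. Therefore $e$ is a multiple of $e_0\circ k=0$.
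\end{proof}

Let $P\subset\PP(V_1^{\vee})$ be the zero scheme of the composition $\cO(-1)\to V_1^{\vee}\to V_0^{\vee}$, and let $\pi\colon P\to M$ be the projection. The fiber of $\pi$ over $(E_a,E_b)$ is $\PP(\Ext^1(E_b,E_a))$. On $P\times A$ there is a tautological triangle
\begin{equation}\label{univ}
\cE_a\otimes\cO(1)\lra\cE\lra\cE_b\lra\cE_a\otimes\cO(1)[1].
\end{equation}
By Lemma~\ref{lmm:stable} the family $\cE$ defines a morphism $\epsilon\colon P\to M_v$. Let $M^0:=M\setminus D_2$ and $P^0:=\pi^{-1}(M^0)$.

\begin{prp}\label{prp:blowup}
The set $D_1\cap M^0$ is smooth of pure codimension $2$, the map $P^0\to M^0$ is the blow up of $D_1\cap M^0$, and $(\pi,\epsilon)\colon P^0\to M\times M_v$ is an immersion.
\end{prp}
\begin{proof}
Away from $D_1$ the map $\pi$ is an isomorphism. Let $(E_a,E_b)\in D_1\cap M^0$, and let $s$ generate $\Hom(E_a,E_b)$. Near this point $\kappa$ is the direct sum of an isomorphism and a map $(g_1,g_2)\colon\cO\to\cO^2$. Thus $D_1$ is given by $g_1=g_2=0$, and $P$ is given by $g_1e_1+g_2e_2=0$ in $M\times\PP^1$. The differential of $(g_1,g_2)$ is the obstruction to extending $s$ to first order, namely
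\begin{equation*}
\begin{matrix}
\Ext^1(E_a,E_a)\oplus\Ext^1(E_b,E_b)&\lra&\Ext^1(E_a,E_b)\\
(\xi_a,\xi_b)&\mapsto&\xi_b\circ s-s[1]\circ\xi_a.
\end{matrix}
\end{equation*}
By Serre duality, $e\in\Ext^1(E_b,E_a)$ annihilates the image of this map if and only if $s[1]\circ e=0$ and $e\circ s=0$. By Lemma~\ref{lmm:petri} the map is surjective. This proves the first two statements.

It remains to show that $\epsilon$ is an immersion on the fiber $\PP(\Ext^1(E_b,E_a))$. Let $E_a\overset{i}{\to}E\overset{k}{\to}E_b\overset{e}{\to}E_a[1]$ be the triangle defined by $e\ne0$. Up to sign, the differential of $\epsilon$ at $[e]$ maps $e'\in\Ext^1(E_b,E_a)/\CC e$ to $i[1]\circ e'\circ k\in\Ext^1(E,E)$. Suppose that this class is zero. Then $i[1]\circ e'=j[1]\circ e$ for some $j\colon E_a\to E$. The map $s':=k\circ j$ satisfies
\begin{equation*}
e\circ s'=0,\qquad s'[1]\circ e=k[1]\circ i[1]\circ e'=0.
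\end{equation*}
Since $e\ne0$, Lemma~\ref{lmm:petri} gives $s'=0$. Hence $j=\lambda i$ for a scalar $\lambda$, and $i[1]\circ(e'-\lambda e)=0$. The kernel of composition with $i[1]$ is $e\circ\Hom(E_b,E_b)=\CC e$. Thus $e'\in\CC e$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
We construct $X$, $Y$ and $\Gamma$ as in Theorem~\ref{thm:criterion}, and then we check its hypotheses.

\smallskip
\emph{The varieties.} Let $\wt P$ be a desingularization of the closure of $P^0$ in $P$, which leaves $P^0$ unchanged. We keep the symbols $\pi$ and $\epsilon$ for the induced maps. By \eqref{thetarules} and \eqref{univ}, on $\wt P$ we have
\begin{equation}\label{key}
\epsilon^{*}\theta_v(x)=\pi^{*}\big(\theta_{\cE_a}(x)+\theta_{\cE_b}(x)\big)+\la a,x\ra c_1(\cO(1))\qquad\forall x\in v^{\bot}.
\end{equation}
In particular $\epsilon^{*}\sigma_v=\pi^{*}(\sigma_a+\sigma_b)$. This form is generically non degenerate, and so $\epsilon\colon\wt P\to M_v$ is generically finite and surjective by \eqref{dims}.

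Let $M':=G_a\times K_a\times G_b\times K_b\to M$ be the \'etale cover given by (M1), and let $P':=\wt P\times_M M'$. Then $P'$ is smooth and birational to $M'$. The surjective map $P'\to M_v\to A\times\wh A$ descends to $M'$, because its target is an abelian variety. It factors through a surjective map $G_a\times G_b\to A\times\wh A$, because $K_a$ and $K_b$ are simply connected. Choose a general $z\in A\times\wh A$. Let $J$ be a connected component of the fiber of $G_a\times G_b$ over $z$; it is a translate of an abelian fourfold. Let
\begin{equation*}
Y:=J\times K_a\times K_b,
\end{equation*}
let $\Gamma\subset P'$ be the inverse image of $Y$, and let $X\subset M_v$ be the Albanese fiber over $z$. By (M3), $X$ has type $\Kum_n$. Since $z$ is general, $\Gamma$ is smooth, the map $p\colon\Gamma\to Y$ is birational, and the map $\rho\colon\Gamma\to X$ induced by $\epsilon$ is generically finite. It is surjective because $\dim Y=\dim X=2n$.

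\smallskip
\emph{The polarization.} The lattice $N\cap v^{\bot}$ is generated by
\begin{equation*}
w:=\frac{(2\beta+1)a-(2\alpha+1)b}{g}.
\end{equation*}
We have $\la a,w\ra=-\la b,w\ra=d/g$, and hence $w^2=2(n+1)d/g^2$. For $x\in v^{\bot}$ we have $\la w,x\ra=(2n+2)\la a,x\ra/g$. Since $N$ is primitive in a unimodular lattice, there is an integral $x$ with $\la a,x\ra=1$ and $\la b,x\ra=-1$. Thus $w$ has divisibility $(2n+2)/g$ in $v^{\bot}$. Change the sign of $w$ if necessary. Then by (M4) the class $h:=\theta_v(w)_{|X}$ has positive degree on every curve. It is big because $q(h)>0$. Therefore $h$ is a polarization, and it satisfies \eqref{invariants}. We let $\cM_{\alpha,\beta}$ be the component of the moduli space which contains $(X,h)$.

\smallskip
\emph{Item (a).} By (M3) we have $h^{\bot}=\theta_v(N^{\bot}\otimes\QQ)_{|X}$. For $x\in N^{\bot}$ the last term of \eqref{key} vanishes. Hence Item~(a) holds.

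\smallskip
\emph{Item (b).} On the complement of $D_1$, which has codimension at least $2$ by Proposition~\ref{prp:codim}, $\pi$ is an isomorphism and $\cO(1)=\coker\kappa$ has first Chern class $-c_1(\cR)$. Since $z$ is general, the inverse image of $D_1$ in $Y$ also has codimension at least $2$. By \eqref{key}, $L=p_{*}\rho^{*}h$ is the pull-back to $Y$ of
\begin{equation*}
\theta_{\cE_a}(w)+\theta_{\cE_b}(w)-\la a,w\ra c_1(\cR)\in H^2(M;\QQ).
\end{equation*}
By \eqref{thetarules} and Serre duality, $c_1(\cR)$ restricts to $\theta_{\cE_a}(b)$ on $M_a\times\{E_b\}$ and to $-\theta_{\cE_b}(a)$ on $\{E_a\}\times M_b$. Hence the restrictions of $L$ to $K_a$ and $K_b$ are the pull-backs of
\begin{equation*}
\theta_a(w-\la a,w\ra b),\qquad\theta_b(w+\la a,w\ra a).
\end{equation*}
The arguments of $\theta_a$ and $\theta_b$ lie in $N\cap a^{\bot}$ and $N\cap b^{\bot}$ respectively. The class $L$ is big, being the birational push-forward of a big class. It is the sum of its restrictions to the three factors of $Y$, and so each of these is big. The restriction to $J$ is therefore ample. By (M4), the restrictions to $K_a$ and $K_b$ are multiples of classes of positive degree on every curve. If the factor is not a point, bigness forces the multiple to be positive, and so the restriction is ample. Hence $L$ is ample.

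\smallskip
\emph{Item (c).} Let $Y^0\subset Y$ and $\Sigma\subset Y^0$ be the inverse images of $M^0$ and $D_1\cap M^0$. Since $z$ is general, Proposition~\ref{prp:codim} shows that $Y\setminus Y^0$ has codimension at least $3$. By generic smoothness $Y$ is transverse to the inverse image of $D_1\cap M^0$ in $M'$. Thus Item~(c) follows from Proposition~\ref{prp:blowup}.

\smallskip
The manifolds $K_a,K_b$ have types $\Kum_{\alpha-1},\Kum_{\beta-1}$, and Theorem~\ref{thm:general} follows from Theorem~\ref{thm:criterion}.
\qed

\section{The families of dimension four, six and eight}\label{sec:low}
\subsection{Proof of Theorem~\ref{thm:dom}}
For $(\alpha,\beta)=(1,1),(1,2),(2,2)$, the invariants in \eqref{invariants} give the three triples in \eqref{triples}. In these cases the product in Theorem~\ref{thm:general} consists of an abelian fourfold and $n-2$ projective $K3$ surfaces. Hence the two lemmas below finish the proof.

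\begin{lmm}
For each triple in \eqref{triples}, the corresponding moduli space of polarized HK varieties of type $\Kum_n$ is connected.
\end{lmm}
\begin{proof}
Two polarized HK manifolds are deformation equivalent if a parallel transport operator maps one polarization to the other \cite[\S7]{Mar11}. So we must show that the primitive classes with the given invariants in
\begin{equation*}
\Lambda:=H^2(K_n(A);\ZZ)=U^{\oplus3}\oplus\ZZ\delta,\qquad q(\delta)=-2(n+1),
\end{equation*}
form a single monodromy orbit. By \cite[Thm.~1.4]{Mar23}, the monodromy group contains the reflection in $\delta$, and all isometries of determinant $1$ which preserve the orientation of positive $3$-planes and act trivially on $\Lambda^{\vee}/\Lambda\cong\ZZ/(2n+2)$. The reflection acts as $-1$ on $\Lambda^{\vee}/\Lambda$. By Eichler's criterion \cite[Prop.~3.3]{GHS09}, it suffices to check that the class of $h/\divi(h)$ in $\Lambda^{\vee}/\Lambda$ is determined up to sign.

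If $\divi(h)=2$, this class is the unique element of order $2$. In the remaining case $h=8x+k\delta$ with $x\in U^{\oplus3}$, and $q(h)=56$ reads $k^2=8q(x)-7$. Since $q(x)$ is even we get $k^2\equiv9\pmod{16}$, i.e.~$k\equiv\pm3\pmod8$.
\end{proof}

\begin{lmm}\label{lmm:picard}
Let $X$ be projective of type $\Kum_n$ with $n\ge2$, and let $f\colon Y\dra X$ be a dominant map from a symplectic product of dimension $2n$. Every $K3$ factor $S$ of $Y$ has Picard number at least $16$.
\end{lmm}
\begin{proof}
Let $h$ be a polarization of $X$. The composition of $f^{*}$ and restriction to $S$ is a morphism of Hodge structures $h^{\bot}\to H^2(S;\QQ)$. Its image contains $H^{2,0}(S)$ after complexification, and hence it contains the transcendental lattice of $S$. Since $b_2(X)=7$, the latter has rank at most $6$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dense}}
By Theorem~\ref{thm:dom}, $X_{\CC}$ is dominated by a product $J\times S_1\times\dots\times S_{n-2}$. Spread out the factors and the map over a finitely generated $\ov k$-algebra, and specialize at a general closed point. We get a product of the same type, and a dominant map from it to $X$, all defined over a finite extension of $k$. By Lemma~\ref{lmm:picard} the $K3$ factors have geometric Picard number at least $16$. By Meyer's theorem their Picard lattices are isotropic, and so they have genus one fibrations. Hence their rational points are potentially dense \cite{BT}. The same is true for the abelian factor \cite[Prop.~3.1]{HT}. Potential density passes to products and to images of dominant maps.
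\qed

\subsection{Domination by abelian varieties}
The case $n=2$ of Theorem~\ref{thm:dom} has no analogue in dimensions which are not divisible by $4$.

\begin{prp}\label{prp:odd}
Let $n\ge3$ be odd, and let $(X,h)$ be a very general polarized HK variety of type $\Kum_n$. Then $X$ is not dominated by an abelian variety.
\end{prp}
\begin{proof}
Let $f\colon J\dra X$ be dominant, with $J$ an abelian variety of any dimension. Then $f^{*}\sigma_X$ is a constant form of rank $2n$. The Hodge structure $T:=h^{\bot}$ is simple, with Hodge Lie algebra $\mathfrak{so}(T)$, and $f^{*}$ embeds it in $\bigwedge^2H^1(J;\QQ)$. Hence $\mathfrak{so}(T)$ is a direct factor of the Hodge Lie algebra of $J$. We have $\mathfrak{so}(T)_{\RR}\cong\mathfrak{su}(2,2)$, and $T_{\CC}\cong\bigwedge^2W\cong\bigwedge^2W^{\vee}$, where $W$ is the standard representation of $\mathfrak{sl}_4$.

We use the argument of Satake and Deligne. The $\mathfrak{sl}_4$ component of the Hodge grading is conjugate to $\mathrm{diag}(\frac12,\frac12,-\frac12,-\frac12)$. On an irreducible $\mathfrak{sl}_4$-submodule of $H^1(J;\CC)$ its eigenvalues differ by at most $1$. Therefore
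\begin{equation*}
H^1(J;\CC)=(W\otimes V_1)\oplus(W^{\vee}\otimes V_2)\oplus V_3,
\end{equation*}
with trivial action on the $V_i$, and complex conjugation exchanges the first two summands. By Schur's lemma the embedding of $T_{\CC}$ is $x\mapsto x\otimes Q_1+x\otimes Q_2$, where $Q_i\in\Sym^2V_i$. Since the embedding is real, $\rk Q_1=\rk Q_2$. The isotropic vector $\sigma_X$ has rank $2$ both in $\bigwedge^2W$ and in $\bigwedge^2W^{\vee}$. Hence $2n=4\rk Q_1$, a contradiction.
\end{proof}

\subsection{An example}
We illustrate the extension map for $\alpha=\beta=1$ on the Jacobian $A$ of a genus $2$ curve. (This surface does not satisfy \eqref{large}, and the example is not used in the proofs.) Let $\Theta\subset A$ be a theta divisor, and let $\Theta_t:=\Theta+t$. The symmetric square $\Theta^{(2)}$ is birational to $A$. Consider the map
\begin{equation*}
\begin{matrix}
A\times\Theta^{(2)}&\dra&K_2(A)\\
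(t,\{x,y\})&\mapsto&\{t+x,\ t+y,\ -2t-x-y\}.
\end{matrix}
\end{equation*}
It has degree $6$: a general triple contains three pairs, and each pair lies on two translates of $\Theta$. If $\{x',y',z'\}$ is the image of a general point, with $x',y'\in\Theta_t$, there is an exact sequence
\begin{equation*}
0\lra\mathscr I_{z'}\lra\mathscr I_{\{x',y',z'\}}(\Theta_t)\lra\cO_{\Theta_t}(\Theta_t)(-x'-y')\lra0.
\end{equation*}
The outer terms have classes $a=(1,0,-1)$ and $b=(0,\Theta,-1)$, which satisfy \eqref{gram}. Thus the map is of the kind studied in Section~\ref{sec:ext}. It has the same degree as the familiar quotient map $A^2\dra K_2(A)$, which corresponds instead to the decomposition of the class $(0,0,3)$ into three isotropic classes.

\end{document}
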